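\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\I}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\scr}{\mathscr}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Attractive conditional McKean-Vlasov jump diffusions]{Synchronisation and uniform propagation of chaos for attractive conditional McKean-Vlasov jump diffusions}
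\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study McKean-Vlasov equations with idiosyncratic and common L\'evy noise, a drift that is dissipative only at long distances, and an attractive interaction of arbitrary strength. Without common noise such equations can have several equilibria, and propagation of chaos need not be uniform in time. We prove that in dimension one every non-deterministic common L\'evy noise, however weak, removes both phenomena. Solutions driven by the same noise merge exponentially fast, the conditional distribution flow is exponentially ergodic, and conditional propagation of chaos holds pathwise and uniformly in time. The exponential rate depends neither on the strength of the attraction nor on the idiosyncratic noise. If the common noise has a Gaussian part or a L\'evy density of infinite mass, the error has the optimal order $n^{-1/2}$. The results extend to cooperative systems in any dimension, and for Lipschitz drifts we determine exactly which L\'evy processes have this effect.
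\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}

On a bounded time interval, a large system of particles in mean-field interaction is well approximated by independent solutions of a McKean-Vlasov SDE \cite{Sznitman}. This is propagation of chaos (PoC for short). The approximation is uniform in time for convex potentials \cite{Malrieu} and for weak interactions \cite{DEGZ}, but not in the presence of a phase transition. The standard example is Dawson's model
\begin{equation}\label{Dawson}
\d X_t=\big(X_t-X_t^3-\theta(X_t-\E X_t)\big)\,\d t+\sigma\,\d B_t,\qquad \theta>0,
\end{equation}
which has three stationary laws when $\sigma>0$ is small \cite{Dawson}. Its particle system is ergodic, so it eventually leaves the phase in which the limit stays for ever. We refer to \cite{DGPS} for the general picture.

This paper is about what happens when all particles also feel a common noise. Let $(\Omega^j,\scr F^j,(\scr F^j_t)_{t\ge0},\P^j)$, $j=0,1$, be two filtered probability spaces, and let $(\Omega,\scr F,(\scr F_t)_{t\ge0},\P)$ be their completed product. The space $\Omega^0$ carries a $d$-dimensional L\'evy process $Z^0$, the common noise. The space $\Omega^1$ carries a $d$-dimensional L\'evy process $Z$, the idiosyncratic noise, together with independent copies $Z^1,Z^2,\dots$ of it. We always assume $\E|Z_1|+\E|Z^0_1|<\infty$. Gaussian parts are allowed, no symmetry is required, and $Z$ may vanish. We consider the conditional McKean-Vlasov SDE
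\begin{equation}\label{MV}
\d X_t=b(X_t,\mu_t)\,\d t+\d Z_t+\d Z_t^0,\qquad \mu_t:=\scr L_{X_t|\scr F^0_t},
\end{equation}
and the interacting particle system
\begin{equation}\label{IPS}
\d X^{i,n}_t=b(X^{i,n}_t,\widehat\mu^n_t)\,\d t+\d Z^i_t+\d Z_t^0,\qquad \widehat\mu^n_t:=\frac1n\sum_{j=1}^n\delta_{X^{j,n}_t},\quad 1\le i\le n.
\end{equation}

The flow $(\mu_t)_{t\ge0}$ is an infinite-dimensional Markov process forced by a finite-dimensional noise, so its ergodicity is a delicate matter. For Brownian noises, Maillet \cite{Maillet} treated convex potentials, and a class of non-convex ones when $Z=0$. Delarue, Maillet and Tanr\'e \cite{DMT} showed that the common noise restores uniqueness of the invariant measure if the attraction to the conditional mean is strong and the idiosyncratic noise is small. In \cite[Section 1.4]{DMT} they raise the question of uniform-in-time PoC for their model. For weak interactions, ergodicity and uniform-in-time estimates in law were obtained by reflection couplings in \cite{BW,ZS}. Uniqueness has also been restored by noises of other types, namely an additive forcing of the Fokker-Planck equation \cite{ABKO} and a sufficiently strong mixing transport noise \cite{GGM}.

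Our starting point is the work of Bao, Liu and Wang \cite{BLW} on jump noises. They prove exponential ergodicity of $(\mu_t)_{t\ge0}$ when $d=1$, both noises are rotationally invariant, and the interaction is weak. They leave non-symmetric noises and higher dimensions open.

We show that an attractive interaction needs no smallness or largeness condition at all. If any non-deterministic common L\'evy noise is added to \eqref{Dawson}, then for all $\theta$ and $\sigma$ the flow forgets its initial state, and the particle system follows it for all times \emph{along the same realisation of the noise}.

\subsection{Main results}

We equip $\R^d$ with the norm $|x|=\max_k|x_k|$ and the coordinatewise order, and write $\one=(1,\dots,1)$. Let $\scr P_1(\R^d)$ be the set of probability measures with a finite first moment, and $\W_1$ the $L^1$-Wasserstein distance on it. Let $\mathcal W_1$ be the $L^1$-Wasserstein distance between probability measures on $(\scr P_1(\R^d),\W_1)$. We write $\mu\preceq\bar\mu$ if some coupling of $\mu$ and $\bar\mu$ is concentrated on $\{x\le y\}$. Our assumptions on $b:\R^d\times\scr P_1(\R^d)\to\R^d$ are the following.

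\begin{enumerate}\itshape
\item[$({\bf H}_1)$] $b$ is continuous, and there is $L>0$ such that
\[
b_k(x,\mu)-b_k(y,\bar\mu)\le L\big(|x-y|+\W_1(\mu,\bar\mu)\big)\quad\text{whenever } x_k\ge y_k .
\]
\item[$({\bf H}_2)$] There are $\lambda_1,\lambda_2,\ell_0>0$ such that for all $x$, $\mu$ and $r\ge0$,
\[
b(x+r\one,\delta_{r\one}*\mu)-b(x,\mu)\le\kappa(r)\one,\qquad \kappa(r):=(\lambda_1+\lambda_2)r\,\I_{\{r<\ell_0\}}-\lambda_2r .
\]
\item[$({\bf H}_3)$] There is $\lambda_3\ge0$ such that
\[
b_k(x,\mu)\le b_k(y,\bar\mu)+\lambda_3\W_1(\mu,\bar\mu)\quad\text{whenever } x\le y,\ x_k=y_k\text{ and }\mu\preceq\bar\mu .
\]
\end{enumerate}

Let $Q$ be the Gaussian covariance matrix of $Z^0$ and $\nu^0$ its L\'evy measure. We use three non-degeneracy conditions.

\begin{enumerate}\itshape
\item[$({\bf N}_0)$] There is no $v\ge0$, $v\ne0$, for which $\<v,Z^0_1\>$ is almost surely constant.
\item[$({\bf N}_1)$] Either $\one\in{\rm Ran}\,Q$, or $\{0\}\cup{\rm supp}\,\nu^0$ contains points $z,z'$ with $z'-z\in(0,\infty)^d$.
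\item[$({\bf N}_2)$] Either $\one\in{\rm Ran}\,Q$, or the absolutely continuous part of $\nu^0$ has infinite mass.
\end{enumerate}

\begin{remark}
(1) $({\bf H}_1)$ is a one-sided Lipschitz condition, and it implies $|b(x,\mu)-b(x,\bar\mu)|\le L\W_1(\mu,\bar\mu)$. $({\bf H}_2)$ asks for dissipativity at long distances when the particle and its environment are translated together. Translation invariant interactions therefore do not enter it. The constant $\lambda_3$ measures only the repulsive part of the interaction. If $\lambda_3=0$ we call $b$ \emph{attractive} (or cooperative). For $d=1$ this just says that $b(x,\mu)$ is non-decreasing in $\mu$.

(2) We have $({\bf N}_2)\Rightarrow({\bf N}_1)\Rightarrow({\bf N}_0)$. For $d=1$, both $({\bf N}_0)$ and $({\bf N}_1)$ say that $Z^0$ is not deterministic. In any dimension, every non-zero rotationally invariant L\'evy process satisfies $({\bf N}_1)$.
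\end{remark}

Given $\mu_0\in\scr P_1(\R^d)$, let $X_0^1,X_0^2,\dots$ be independent $\scr F_0^1$-measurable variables with law $\mu_0$. Let $X^i$ solve \eqref{MV} with initial value $X^i_0$ and with $Z^i$ in place of $Z$. For $q>1$ with $q\notin\{2,d/(d-1)\}$, and for $\gamma\in(0,1]$, put
\[
\epsilon_n:=n^{-(q-1)/q}+\begin{cases}n^{-1/2},&d=1,\\ n^{-1/2}\log(1+n),&d=2,\\ n^{-1/d},&d\ge3,\end{cases}
\qquad\quad \psi_\gamma(r):=r+r^\gamma .
\]

\begin{theorem}\label{thm1}
Assume $({\bf H}_1)$--$({\bf H}_3)$ and one of the following:
\begin{enumerate}
\item[{\rm(A)}] $\lambda_3=0$, $({\bf N}_0)$ holds, and $b$ is $L$-Lipschitz in each variable;
\item[{\rm(B)}] $\lambda_3=0$ and $({\bf N}_1)$ holds;
\item[{\rm(C)}] $\lambda_3\le\lambda_3^*$ and $({\bf N}_2)$ holds, where $\lambda^*_3>0$ is a constant depending only on $d,L,\lambda_1,\lambda_2,\ell_0$ and the law of $Z^0$.
\end{enumerate}
Then there are $C,\lambda>0$ and $\gamma\in(0,1]$ such that the following hold for all $t\ge0$.
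\begin{enumerate}
\item[{\rm(i)}] {\rm(Synchronisation.)} Any two solutions of \eqref{MV} with integrable initial values and the same noises satisfy
\[
\E\W_1(\mu_t,\bar\mu_t)\le\E|X_t-\bar X_t|\le C\e^{-\lambda t}\psi_\gamma\big(\E|X_0-\bar X_0|\big).
\]
\item[{\rm(ii)}] {\rm(Ergodicity.)} The flow $(\mu_t)_{t\ge0}$ has a unique invariant probability measure $\Pi$ on $\scr P_1(\R^d)$. It has a finite first moment, and
\[
\mathcal W_1(\scr L_{\mu_t},\Pi)\le C\e^{-\lambda t}\psi_\gamma\big(\mathcal W_1(\scr L_{\mu_0},\Pi)\big).
\]
\item[{\rm(iii)}] {\rm(Uniform conditional PoC.)} Let $\mu_0(|\cdot|^q)+\E|Z_1|^q<\infty$. There is $C'>0$ such that, for all $n\ge1$ and all integrable $\scr F_0$-measurable initial values in \eqref{IPS},
\[
\frac1n\sum_{i=1}^n\E|X^{i,n}_t-X^i_t|+\E\W_1(\widehat\mu^n_t,\mu_t)\le C'\e^{-\lambda t}\psi_\gamma\Big(\frac1n\sum_{i=1}^n\E|X^{i,n}_0-X^i_0|\Big)+C'\epsilon_n^\gamma .
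\]
If $b(x,\mu)=\int K(x,y)\,\mu(\d y)$ and $q>2$, the first term on the left obeys this bound with $n^{-1/2}$ in place of $\epsilon_n$, in every dimension.
\end{enumerate}
In case {\rm(C)} we have $\gamma=1$. In cases {\rm(B)} and {\rm(C)}, $\lambda$ and $\gamma$ depend only on $\lambda_1,\lambda_2,\ell_0$ and the law of $Z^0$.
\end{theorem}

\begin{example}\label{exa}
Write $m(\mu)=\int x\,\mu(\d x)$.

(1) Dawson's drift $b(x,\mu)=x-x^3-\theta(x-m(\mu))$ satisfies the assumptions with $\lambda_1=\lambda_2=1$, $\ell_0=3$ and $\lambda_3=0$, for every $\theta\ge0$. Let $Z=\sigma B$ with any $\sigma\ge0$. Let $Z^0$ be any non-zero multiple of a Brownian motion, or of a possibly skewed stable process of index $\alpha\in(1,2)$. If $\mu_0$ has a moment of order greater than $2$ and $X^{i,n}_0=X^i_0$, then
\[
\sup_{t\ge0}\big(\E|X^{1,n}_t-X^1_t|+\E\W_1(\widehat\mu^n_t,\mu_t)\big)\le Cn^{-1/2}.
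\]
By the central limit theorem at $t=0$, this order cannot be improved.

(2) Let $d=1$, and let $G$ be continuous, one-sided Lipschitz and dissipative at long distances. Then $G(x)+F(x-m(\mu))$ and $G(x)+F*\mu(x)$ are covered for every non-increasing Lipschitz $F$. The first drift is the model of \cite{DMT}. So in dimension one their question has a positive answer, and their restrictions on the parameters are not needed.

(3) For $d\ge2$ one may take $b_k(x,\mu)=x_k-x_k^3+\sum_lA_{kl}(x_l-x_k)+\sum_lB_{kl}(m_l(\mu)-x_k)$ with arbitrary $A_{kl},B_{kl}\ge0$.
\end{example}

Our second theorem shows that the conditions on the noise, and the use of first moments, are sharp. Let $\chi(s)=(-1)\vee(s\wedge1)$.

\begin{theorem}\label{thm2}
Let $Z$ be a standard Brownian motion. For $v\ge0$ with $\<v,\one\>=1$, $\theta>0$ and $c\in\R$, let
\[
b(x,\mu)=-x+\big((1+\theta)\chi(\<v,m(\mu)\>)-c\big)\one .
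\]
This drift is Lipschitz and satisfies $({\bf H}_1)$--$({\bf H}_3)$ with $\lambda_3=0$. Start \eqref{MV} and \eqref{IPS} at the origin, and put $p_n:=\sup_{t\ge0}\P\big(\W_1(\widehat\mu^n_t,\mu_t)\ge1/4\big)$.
\begin{enumerate}
\item[{\rm(i)}] If $\<v,Z^0_t\>=ct$, then $\liminf_n p_n>0$, and all three conclusions of Theorem $\ref{thm1}$ fail.
\item[{\rm(ii)}] If $\<v,Z^0_t\>-ct$ is a compound Poisson process of rate $a$, then $\liminf_n n^{a/(2\theta)}p_n>0$.
\item[{\rm(iii)}] Let $d=1$, $\theta=1$, $c=0$ and $Z^0=\sigma_0B^0$, where $B^0$ is a standard Brownian motion. For every $\delta>0$ and all sufficiently small $\sigma_0>0$, we have $\liminf_n n^{1/2+\delta}p_n>0$.
\end{enumerate}
\end{theorem}

By (i), a L\'evy process restores uniform PoC for all attractive Lipschitz drifts satisfying $({\bf H}_2)$ \emph{if and only if} it satisfies $({\bf N}_0)$. By (ii), when $d=1$ and $\nu^0$ has a density, the order $n^{-1/2}$ holds for all such drifts if and only if $({\bf N}_2)$ holds. By (iii), for each $p>1$ the bound $\sup_t\E\W_1(\widehat\mu^n_t,\mu_t)^p\le Cn^{-p/2}$ fails for weak Brownian common noise. In particular, the usual mean-square estimate is false in this regime.

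\begin{remark}
(1) \emph{Scope.} A continuous drift satisfying $({\bf H}_1)$ of \cite{BLW} with a small interaction constant satisfies our assumptions with a small $\lambda_3$. For such drifts, case (C) contains \cite[Theorem 1.2]{BLW} whenever $({\bf N}_2)$ holds, as it does in the stable example given there. It also makes that result pathwise. When $({\bf N}_2)$ fails, \cite{BLW} covers some weak non-attractive interactions that we do not.

Some condition like $({\bf H}_3)$ with small $\lambda_3$ is necessary. Take $d=1$, $Z=0$ and $b(x,\mu)=-x+2\chi(x-m(\mu))$, and let $\d m_t=-m_t\,\d t+\d Z^0_t$. Then $\delta_{m_t}$ and $\frac12(\delta_{m_t-2}+\delta_{m_t+2})$ are two flows that never merge, whatever $Z^0$ is. We prove nothing about drifts that are not cooperative in $x$ when $d\ge2$. There additive noise can produce a positive Lyapunov exponent even without interaction \cite{CE}.

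(2) \emph{Method.} The couplings of \cite{BLW,BW} aim to make two systems meet. A single common noise cannot do this for all particles at once. It can, however, push one system \emph{below} the other, at a cost that does not depend on the number of particles. For ordered systems an expected distance is a difference of expectations, so this coupling in law yields a pathwise bound.

Reversal of order as a source of ergodicity goes back to \cite{DF} and was developed for SPDEs in \cite{BS}. The passage from ergodicity to synchronisation for order-preserving systems is the theme of \cite{CF,CS,FGS}; see also \cite{GGH} on synchronisation for McKean-Vlasov SDEs. We also borrow Tanaka's pathwise view of mean-field equations \cite{Tanaka,CDFM}, the device of perturbing a single jump \cite{Wang}, and an inequality of Doeblin-Fortet type as in \cite{HM}. The new ingredient is an exponentially decaying response estimate that is uniform over all populations of particles and all idiosyncratic paths (Propositions \ref{pro2} and \ref{pro3}).
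\end{remark}

Section \ref{sec2} sets up the pathwise formulation and a comparison principle. Theorem \ref{thm1} is proved in Section \ref{sec3}, and Theorem \ref{thm2} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

In Sections \ref{sec2} and \ref{sec3} we assume $({\bf H}_1)$--$({\bf H}_3)$ with $\lambda_3\le1\wedge(\lambda_2/2)$. The symbol $\Theta_t$ denotes a finite non-decreasing function of $t$ that may change from line to line. It depends only on $d,L,\lambda_1,\lambda_2,\ell_0$ and the law of $Z^0$. It serves to bound error terms proportional to $\lambda_3$, which vanish in the attractive case.

\subsection{Pathwise formulation}

Positive parts and the operations $\vee,\wedge$ are taken coordinatewise.

\begin{lemma}\label{last}
Let $v_t=v_0+\int_0^t\beta_s\,\d s+\zeta_t$ be a c\`adl\`ag path in $\R^d$ with $\zeta_0=0$. Suppose that $c_s\ge0$, and that $\beta_{s,k}\le c_s$ whenever $v_{s,k}>0$. Then
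\[
|v_t^+|\le|v_0^+|+\int_0^tc_s\,\d s+\sup_{s\le t}|(\zeta_t-\zeta_s)^+| .
\]
\end{lemma}

\begin{proof}
Let $v_{t,k}>0$. If $v_{\cdot,k}>0$ on $[0,t]$, integrate from $0$. Otherwise let $s=\sup\{u\le t:v_{u,k}\le0\}$. Then $v_{s,k}\le0$ or $v_{s-,k}\le0$, and $v_{\cdot,k}>0$ on $(s,t]$. Integrate from $s$ or from $s-$ accordingly.
\end{proof}

A \emph{population} is a probability space $(I,\mathcal I,\pi)$ of labels together with a measurable family $(z^i)_{i\in I}$ of c\`adl\`ag paths, such that $z^i_0=0$ and $\int\sup_{t\le T}|z^i_t|\,\pi(\d i)<\infty$ for all $T$. A \emph{configuration} is an everywhere defined integrable map $x:I\to\R^d$, $i\mapsto x^i$. We write $[x]$ for its law under $\pi$, and
\[
\|x\|_1:=\int|x^i|\,\pi(\d i),\qquad\|x\|_\infty:=\sup_{i\in I}|x^i| .
\]
The supremum includes labels of mass zero. For a c\`adl\`ag path $w$ with $w_0=0$, consider
\begin{equation}\label{path}
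x^i_t=x^i+\int_0^t\big(b(x^i_s,[x_s])+f^i_s\big)\,\d s+z^i_t+w_t,\qquad i\in I,
\end{equation}
where $f$ is an additional forcing. Solutions are required to satisfy $\int\sup_{t\le T}|x^i_t|\,\pi(\d i)<\infty$ for all $T$.

\begin{lemma}\label{wp}
For $f=0$, equation \eqref{path} has a unique solution $\Phi_t(x,w)$. It is non-anticipating and jointly measurable in $(i,w)$. Let $p\in\{1,\infty\}$, and let $(x_t)$ solve \eqref{path} with $\|f_s\|_p\le\vv_s$. Then for every configuration $y$ and every path $\widetilde w$,
\begin{equation}\label{lip}
\|x_t-\Phi_t(y,\widetilde w)\|_p\le\e^{2Lt}\Big(\|x-y\|_p+2\sup_{s\le t}|w_s-\widetilde w_s|+\int_0^t\vv_s\,\d s\Big).
\end{equation}
\end{lemma}

\begin{proof}
First replace $[x_s]$ by a given measurable flow $m_s$ with locally bounded first moments. For $f=0$ and each $i$, the path $x^i_t-z^i_t-w_t$ then obeys an ODE of Carath\'eodory type, which has a local solution. By $({\bf H}_1)$ and Lemma \ref{last}, applied to $\pm x^i_t$,
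\begin{equation}\label{apriori}
|x^i_t|\le|x^i|+2\sup_{s\le t}|z^i_s+w_s|+\int_0^t\big(|b(0,\delta_0)|+L|x^i_s|+Lm_s(|\cdot|)\big)\,\d s ,
\end{equation}
so there is no explosion. In the same way, if $x^i_t$ has data $(x^i,m,w,f)$ and $y^i_t$ has data $(y^i,\widetilde m,\widetilde w,0)$, then
\begin{equation}\label{two}
|x^i_t-y^i_t|\le|x^i-y^i|+2\sup_{s\le t}|w_s-\widetilde w_s|+\int_0^t\big(L|x^i_s-y^i_s|+L\W_1(m_s,\widetilde m_s)+|f^i_s|\big)\,\d s .
\end{equation}
Hence the ODE has a unique solution. It is therefore the limit of its Tonelli approximations, and so it is measurable in the data. By \eqref{two}, the map $m\mapsto([x_t])_{t\le T}$ is a contraction for the distance $\sup_{t\le T}\e^{-3Lt}\W_1(m_t,\widetilde m_t)$. Picard iteration yields $\Phi$.

Now take $m_s=[x_s]$ and $\widetilde m_s=[y_s]$, so that $\W_1(m_s,\widetilde m_s)\le\|x_s-y_s\|_1$. Integrating \eqref{two} in $i$ and applying Gr\"onwall's inequality gives \eqref{lip} for $p=1$. Inserting that bound into \eqref{two} gives the case $p=\infty$.
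\end{proof}

The population $(I,\pi)=(\Omega^1,\P^1)$ with $z=Z$ gives the unique strong solution of \eqref{MV}, namely $X_t=\Phi_t(X_0,Z^0)$ and $\mu_t=[X_t]$. Thus $\mu_t$ is a function of $\mu_0$ and $(Z^0_s)_{s\le t}$. It is a time-homogeneous Markov process, since $Z$ and $Z^0$ have stationary independent increments. The population $I=\{1,\dots,n\}$ with the uniform measure and frozen paths $z^i=Z^i$ gives \eqref{IPS}.

Restarting \eqref{path} at time $h$ replaces $z^i$ by $z^i_{h+\cdot}-z^i_h$, which is again a population. All our estimates are uniform over populations, so we do not record this shift.

\subsection{The response function and a comparison principle}

Let $\scr U_t$ be the class of all functions
\[
u(x)=\E^0\,\Phi_t(x,Z^0)^i_k ,
\]
where the population, the label $i$ and the coordinate $k$ are arbitrary. The expectation exists by \eqref{apriori}. By independence of increments, each $u\in\scr U_{t+h}$ has the form
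\begin{equation}\label{markov}
u(x)=\E^0\,u'\big(\Phi_h(x,Z^0)\big)\quad\text{with }u'\in\scr U_t .
\end{equation}
Define the \emph{response function}
\[
R_t(r):=\sup\big\{u(x)-u(y):\ u\in\scr U_t,\ \|x-y\|_\infty\le r\big\},\qquad r\ge0 .
\]
It is non-decreasing in $r$, and it is subadditive, as one sees by splitting the segment from $y$ to $x$. By \eqref{lip}, $R_t(r)\le\e^{2Lt}r$.

We call a c\`adl\`ag function $\rho:[0,h]\to[0,\infty)$ a \emph{barrier} for a pair of paths $(w,\widetilde w)$ if
\[
t\mapsto\Big(\rho_t-\int_0^t\kappa(\rho_s)\,\d s\Big)\one+\widetilde w_t-w_t\quad\text{is non-decreasing.}
\]

\begin{lemma}\label{comp}
Let $\rho$ be a barrier for $(w,\widetilde w)$ on $[0,h]$, and let $x\le y+\rho_0\one$. Suppose that $S:=\|x-y\|_\infty+\sup_{[0,h]}\rho+\sup_{[0,h]}|w-\widetilde w|$ is finite. Then
\begin{equation}\label{c1}
\Phi_h(x,w)\le\Phi_h(y,\widetilde w)+(\rho_h+\lambda_3\Theta_hS)\one ,
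\end{equation}
and for every $u\in\scr U_t$ on the same label space,
\begin{equation}\label{c2}
u\big(\Phi_h(x,w)\big)-u\big(\Phi_h(y,\widetilde w)\big)\le R_t(\rho_h)+\lambda_3\Theta_{t+h}S .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be configurations with $\xi^i_k\ge\eta^i_k$. Compare both with $\xi\vee\eta$, using first $({\bf H}_3)$ and then $({\bf H}_1)$. This gives
\begin{equation}\label{quasi}
b_k(\xi^i,[\xi])-b_k(\eta^i,[\eta])\le L|(\xi^i-\eta^i)^+|+L\|(\xi-\eta)^+\|_1+\lambda_3\|\xi-\eta\|_1 .
\end{equation}
Put $\xi_s=\Phi_s(x,w)$, $\eta_s=\Phi_s(y,\widetilde w)+\rho_s\one$ and $v_s=\xi_s-\eta_s$. Then $v_0\le0$, and $\|v_s\|_\infty\le\Theta_hS$ by \eqref{lip}. By $({\bf H}_2)$ and the barrier property,
\[
s\mapsto v^i_s-\int_0^s\big(b(\xi^i_u,[\xi_u])-b(\eta^i_u,[\eta_u])\big)\,\d u
\]
is non-increasing. So Lemma \ref{last} and \eqref{quasi} yield
\[
|(v^i_s)^+|\le\int_0^s\big(L|(v^i_u)^+|+L\|v_u^+\|_1+\lambda_3\Theta_hS\big)\,\d u .
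\]
Apply Gr\"onwall's inequality, first after integrating in $i$ and then for fixed $i$. This proves \eqref{c1}.

For \eqref{c2}, let $\xi'=\xi_h\wedge\eta_h$. By \eqref{c1}, $\|\xi_h-\xi'\|_\infty\le\lambda_3\Theta_hS$, so $u(\xi_h)-u(\xi')\le\lambda_3\Theta_{t+h}S$. Next, $\xi'\le\eta_h$ and $\|\xi'-\eta_h\|_\infty\le\Theta_hS$. The zero function is a barrier for $(Z^0,Z^0)$, so \eqref{c1} gives $u(\xi')-u(\eta_h)\le\lambda_3\Theta_{t+h}S$. Finally, $u(\eta_h)-u(\Phi_h(y,\widetilde w))\le R_t(\rho_h)$.
\end{proof}

The functions $r\e^{\lambda_1s}$ and $\ell_0$ are barriers for $(w,w)$. Hence
\begin{equation}\label{easy}
R_t(r)\le(\e^{\lambda_1t}+\lambda_3\Theta_t)r,\qquad R_t(\ell_0)\le\ell_0+\lambda_3\Theta_t .
\end{equation}
The response function also controls pathwise distances:
\begin{equation}\label{abs}
\E^0|\Phi_t(x,Z^0)^i-\Phi_t(y,Z^0)^i|\le2dR_t(r)+\lambda_3\Theta_tr\quad\text{if }\|x-y\|_\infty\le r .
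\end{equation}
Indeed, put $\bar x_t=\Phi_t(x\vee y,Z^0)+\lambda_3\Theta_tr\one$. By \eqref{c1}, both $\bar x_t-\Phi_t(x,Z^0)$ and $\bar x_t-\Phi_t(y,Z^0)$ are non-negative. Each of their coordinates has mean at most $R_t(r)+\lambda_3\Theta_tr$, and \eqref{abs} follows.

The next barrier describes how an extra push from the common noise reverses the order of two systems.

\begin{lemma}\label{push}
Let $r,c,a\ge0$ with $\kappa\le c$ on $[0,r+ch]$. Let $\phi:[0,h]\to[0,1]$ be c\`adl\`ag and non-decreasing with $\phi_0=0$, and suppose that $\widetilde w-w-a\phi\one$ is non-decreasing. Then $(w,\widetilde w)$ has a barrier $\rho\le r+ch$ with $\rho_0=r$, and with $\rho_h=0$ if $a\phi_h\ge r+ch$.
\end{lemma}

\begin{proof}
Let $\rho_s=r+cs-a\phi_s$ before the first time $\tau$ at which this expression is non-positive, and let $\rho_s=0$ for $s\ge\tau$. The barrier property holds before $\tau$ because $\kappa(\rho_s)\le c$. At $\tau$ the truncation only increases $\rho$. After $\tau$ it holds because $\kappa(0)=0$ and $\widetilde w-w$ is non-decreasing.
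\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We first show that the response to a shift of order one decays. We then treat small shifts, and finally pass from $\|\cdot\|_\infty$ to $\|\cdot\|_1$. The value of $\lambda_3^*$ is fixed in Proposition \ref{pro3}. Until then, case (C) only means that $({\bf N}_2)$ holds.

\subsection{Decay of the response function}

\begin{proposition}\label{pro1}
In each of the cases {\rm(A)}, {\rm(B)} and {\rm(C)} there are $C_0,\lambda_0>0$ such that
\[
R_t(r)\le(C_0\e^{-\lambda_0t}+\lambda_3\Theta_t)(1+r),\qquad t,r\ge0 .
\]
In cases {\rm(B)} and {\rm(C)}, $C_0$ and $\lambda_0$ depend only on $\lambda_1,\lambda_2,\ell_0$ and the law of $Z^0$.
\end{proposition}

\begin{proof}
\emph{$(i)$ A push that the noise can produce.} We claim that there are $z_*\in{\rm Ran}\,Q$, $N\ge0$ and $z^\pm_1,\dots,z^\pm_N\in\{0\}\cup{\rm supp}\,\nu^0$ such that every coordinate of
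\begin{equation}\label{big}
z_*+\sum_{j=1}^N(z_j^+-z_j^-)
\end{equation}
exceeds $\ell_0+1$. Under $({\bf N}_1)$ we take either $N=0$ and $z_*$ a large multiple of $\one$, or $z_*=0$ and $N$ large with all pairs $(z_j^-,z^+_j)$ equal to $(z,z')$.

Under $({\bf N}_0)$, let $H$ be the linear span of ${\rm Ran}\,Q\cup{\rm supp}\,\nu^0$. If $H$ did not meet $(0,\infty)^d$, a separating hyperplane would give $v\ge0$, $v\ne0$, orthogonal to $H$. Then $\<v,Z^0_1\>$ would be constant. So $H$ meets $(0,\infty)^d$. Write a point of the intersection as an element of ${\rm Ran}\,Q$ plus a linear combination of points of ${\rm supp}\,\nu^0$. Approximating the coefficients by rationals and multiplying by a suitable large integer proves the claim.

If $z_j^\pm=0$, set $J_j^\pm=0$. Otherwise let $J_j^\pm$ have the law $\nu^0(\,\cdot\,|B)$, where $B$ is a small ball around $z_j^\pm$ at positive distance from the origin. We take the balls so small that the lower bound on \eqref{big} persists for the $J_j^\pm$. In the jump alternative of $({\bf N}_1)$ we also require $J_j^+-J_j^-\ge N^{-1}(\ell_0+1)\one$. Let $0<h\le1\wedge(\lambda_1\ell_0)^{-1}$, and let $T_1,\dots,T_N$ be uniform on $(0,h)$. All these variables are independent of each other and of $Z^0$. For $s\le h$ set
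\[
W^-_s=\sum_{j}J_j^-\I_{\{s\ge T_j\}},\qquad W^+_s=\frac shz_*+\sum_{j}J_j^+\I_{\{s\ge T_j\}},\qquad\Delta=W^+-W^- .
\]
Then $\Delta_h\ge(\ell_0+1)\one$. The total variation of $\Delta$ is at most a constant $V$ that does not depend on $h$.

Let $P$ be the law of $(Z^0_s)_{s\le h}$. The laws of $Z^0+W^\pm$ have densities $g^\pm$ with respect to $P$. For the linear term this is the Cameron-Martin theorem. For one added jump it is the Mecke formula \cite[Theorem 4.1]{LP}: the density is the number of jumps in $B$ divided by $h\nu^0(B)$. Several independent additions are handled one at a time.

\smallskip
\emph{$(ii)$ The coupling.} Let $\Xi$ be the law of $(Z^0+W^-,Z^0+W^+)$. Choose $M\ge1$ so large that
\[
\Xi'(\d w,\d\widetilde w):=\frac1{2M}\I_{\{g^-(w)\le M,\ g^+(\widetilde w)\le M\}}\,\Xi(\d w,\d\widetilde w)
\]
has mass $p_0>0$. Its marginals $\Xi'_1$ and $\Xi'_2$ are at most $P/2$. Let $\Gamma$ be the sum of $\Xi'$, its image under the exchange of $w$ and $\widetilde w$, and the measure $P-\Xi_1'-\Xi_2'$ placed on the diagonal. Both marginals of $\Gamma$ equal $P$.

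Let $u\in\scr U_{t+h}$ and $\|x-y\|_\infty\le\ell_0$. By \eqref{markov},
\begin{equation}\label{coup}
u(x)-u(y)=\int\big[u'(\Phi_h(x,w))-u'(\Phi_h(y,\widetilde w))\big]\,\Gamma(\d w,\d\widetilde w).
\end{equation}
Since $\kappa\le\lambda_1\ell_0$, the function $\ell_0+\lambda_1\ell_0s+{\rm Var}_{[0,s]}(w-\widetilde w)$ is a barrier for $\Gamma$-almost every pair. It is bounded by $\ell_1:=\ell_0+1+V$. By \eqref{c2}, the integrand in \eqref{coup} is at most $R_t(\ell_1)+\lambda_3\Theta_t$.

For $\Xi'$-almost every pair we have $\widetilde w-w=\Delta$, and we claim that the integrand is then at most $\lambda_3\Theta_t$. Under $({\bf N}_1)$, take $\phi_s=s/h$ in the Gaussian alternative and $\phi_s=N^{-1}\sum_j\I_{\{s\ge T_j\}}$ in the jump alternative. Lemma \ref{push} with $r=\ell_0$, $c=\lambda_1\ell_0$ and $a=\ell_0+1$ gives a barrier with $\rho_h=0$, and \eqref{c2} proves the claim.

In case (A), by \eqref{lip} and the Lipschitz property, the drift integrals of the two solutions differ by at most $2Lh\e^{2L}(\ell_0+2V)$. We fix $h$ from the outset so that this is at most $1$. Then
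\[
\Phi_h(x,w)-\Phi_h(y,\widetilde w)\le(\ell_0+1)\one-\Delta_h\le0 .
\]
As $\lambda_3=0$, the integrand is non-positive by \eqref{c1}. In all cases we have shown that
\[
R_{t+h}(\ell_0)\le(1-p_0)R_t(\ell_1)+\lambda_3\Theta_t .
\]

\emph{$(iii)$ Iteration.} Let $h'=\lambda_2^{-1}\log(\ell_1/\ell_0)$. On $[0,h']$ the function $\ell_1\e^{-\lambda_2s}$ is a barrier for $(w,w)$, so $R_{t+h'}(\ell_1)\le R_t(\ell_0)+\lambda_3\Theta_t$. Therefore
\[
R_{t+h+h'}(\ell_0)\le(1-p_0)R_t(\ell_0)+\lambda_3\Theta_t .
\]
Iterate this, starting from the second bound in \eqref{easy}, and use $R_t(r)\le(1+r/\ell_0)R_t(\ell_0)$. The assertion follows with $\lambda_0=p_0/(h+h')$.
\end{proof}

\begin{proposition}\label{pro2}
In each of the cases {\rm(A)}, {\rm(B)} and {\rm(C)} there are $C_1,\lambda'>0$ and $\gamma'\in(0,1]$ such that, for every population, all configurations $x,y$ and all $t\ge0$,
\begin{equation}\label{key}
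\sup_{i\in I}\E^0|\Phi_t(x,Z^0)^i-\Phi_t(y,Z^0)^i|\le\alpha_t\,\psi_{\gamma'}(\|x-y\|_\infty),\qquad\alpha_t:=C_1\e^{-\lambda't}+\lambda_3\Theta_t .
\end{equation}
In case {\rm(C)}, $\gamma'=1$. In cases {\rm(B)} and {\rm(C)}, $C_1,\lambda',\gamma'$ depend only on $\lambda_1,\lambda_2,\ell_0$ and the law of $Z^0$.
\end{proposition}

\begin{proof}
By \eqref{abs} it suffices to bound $R_t$. In cases (A) and (B), put $\gamma'=\lambda_0/(2\lambda_0+2\lambda_1)$. For $r\le1$, Proposition \ref{pro1} and \eqref{easy} give
\[
R_t(r)\le(2C_0\e^{-\lambda_0t})^{1-\gamma'}(\e^{\lambda_1t}r)^{\gamma'}=(2C_0)^{1-\gamma'}\e^{-\lambda_0t/2}r^{\gamma'}.
\]
For $r\ge1$ we have $R_t(r)\le2C_0\e^{-\lambda_0t}r$. This settles these two cases. From now on assume $({\bf N}_2)$, and set $h=1/(2\lambda_1)$.

\smallskip
\emph{$(i)$ A decomposition of the noise.} We claim that on $[0,h]$ the process $Z^0$ has the law of $W+J\phi$, where
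\begin{itemize}
\item $\phi$ is a non-decreasing $[0,1]$-valued c\`adl\`ag process with $\phi_0=0$ and $\P(\phi_h=1)\ge3/4$;
\item $J$ is a random vector independent of $(W,\phi)$;
\item $\scr L_J\le C_*\scr L_{Y+U\one}$ for a constant $C_*$, a random vector $Y$, and an independent variable $U$ that is uniform on $[0,1]$.
\end{itemize}

Suppose that $\one\in{\rm Ran}\,Q$. Then $Q-\varsigma^2\one\one^\top$ is non-negative definite for some $\varsigma>0$. So $Z^0$ is, in law, the sum of $\varsigma\beta\one$ and an independent process, where $\beta$ is a scalar Brownian motion. Take $\phi_s=s/h$ and $J=\varsigma\beta_h\one$, which is independent of the bridge $\beta_s-\phi_s\beta_h$. Let $c_j$ be the supremum over $[j,j+1]$ of the density of $\varsigma\beta_h$. We may take $C_*=\sum_{j\in\mathbb Z}c_j$ and $\P(Y=j\one)=c_j/C_*$.

Otherwise let $\varrho$ be the density of the absolutely continuous part of $\nu^0$. For large $M$, the finite measure $\nu'(\d z)=(\varrho(z)\wedge M)\I_{\{|z|\le M\}}\,\d z$ has mass at least $h^{-1}\log4$. Write $Z^0$ as the sum of a compound Poisson process with L\'evy measure $\nu'$ and an independent process. Let $\tau$ and $J$ be the time and size of the first jump of the former, and put $\phi_s=\I_{\{s\ge\tau\}}$. Take $Y$ uniform on $\{|z|\le M+1\}$. The density of $Y+U\one$ is a positive constant on $\{|z|\le M\}$, which proves the claim.

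\smallskip
\emph{$(ii)$ A one-step inequality.} Let $u\in\scr U_{t+h}$, let $u'$ be as in \eqref{markov}, and let $\|x-y\|_\infty\le r$. For fixed $(W,\phi)$ put
\[
g(z):=u'\big(\Phi_h(y,W+z\phi)\big),\qquad z\in\R^d .
\]
This function is Lipschitz by \eqref{lip}. For a suitable $\vv=\lambda_3\Theta_t$, \eqref{c2} gives, for all $z$,
\begin{align}
u'\big(\Phi_h(x,W+z\phi)\big)&\le g(z+2r\one)+R_t(2r)\I_{\{\phi_h<1\}}+\vv r,\label{k1}\\
g(z+\one)-g(z)&\le R_t(2)+\vv,\label{k2}\\
G(z):=g(z+2r\one)-g(z)+\vv r&\ge0 .\label{k3}
\end{align}
For \eqref{k1} use Lemma \ref{push} with $c=2\lambda_1r$ and $a=2r$, so that $r+ch=2r$. For \eqref{k2} use the barrier $\phi_s+2\lambda_1s\le2$. For \eqref{k3} use the zero barrier.

Since $G\ge0$, we may use the domination of $\scr L_J$. For fixed $(W,\phi)$ we obtain
\begin{align*}
\E G(J)&\le C_*\E\int_0^1\big[g(Y+(s+2r)\one)-g(Y+s\one)\big]\,\d s+C_*\vv r\\
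&=C_*\E\int_0^{2r}\big[g(Y+(s+1)\one)-g(Y+s\one)\big]\,\d s+C_*\vv r\le2C_*rR_t(2)+3C_*\vv r,
\end{align*}
where the last step is \eqref{k2}. By \eqref{k1}, $u(x)-u(y)\le\frac14R_t(2r)+\E G(J)$, the expectation now being over $(W,\phi)$ as well. Hence $\Lambda_t:=\sup_{r>0}R_t(r)/r$ satisfies
\[
\Lambda_{t+h}\le\tfrac12\Lambda_t+2C_*R_t(2)+\lambda_3\Theta_t\le\tfrac12\Lambda_t+6C_*C_0\e^{-\lambda_0t}+\lambda_3\Theta_t .
\]
For $t\le h$ we have $\Lambda_t\le2+\lambda_3\Theta_h$ by \eqref{easy}. Put $\lambda'=\lambda_0\wedge\lambda_1$. Since $\frac12\e^{\lambda'h}<1$, iteration gives $\Lambda_t\le C\e^{-\lambda't}+\lambda_3\Theta_t$.
\end{proof}

\subsection{Stability in the mean}

The left side of \eqref{key} is a supremum of expectations, and the right side involves a supremum over labels. So \eqref{key} cannot be iterated, and it does not apply to initial laws that are close only in $\W_1$. We get around this by noting that a perturbation which is small in the mean reaches the other particles as a uniformly small force.

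\begin{lemma}\label{tel}
Let $p\in\{1,\infty\}$. Suppose that, for every population and all $x,y,t$,
\[
\E^0\|\Phi_t(x,Z^0)-\Phi_t(y,Z^0)\|_1\le a_t\,\psi_\gamma(\|x-y\|_p).
\]
Let $(x_t)$ be an $(\scr F^0_t)$-adapted solution of \eqref{path} with $w=Z^0$ and $\|f_s\|_p\le\vv_s$. Then, with $t_j:=j\wedge t$,
\[
\E^0\|x_t-\Phi_t(x_0,Z^0)\|_1\le\sum_{j=1}^{\lceil t\rceil}a_{t-t_j}\,\psi_\gamma\Big(\e^{2L}\int_{t_{j-1}}^{t_j}\E^0\vv_s\,\d s\Big).
\]
\end{lemma}

\begin{proof}
Let $x^{(j)}$ follow $(x_s)$ up to time $t_j$ and the unforced equation afterwards. Then $x^{(0)}_t=\Phi_t(x_0,Z^0)$ and $x_t^{(\lceil t\rceil)}=x_t$. At time $t_j$ the configurations $x^{(j)}$ and $x^{(j-1)}$ are $\scr F^0_{t_j}$-measurable. By \eqref{lip}, their $\|\cdot\|_p$-distance at that time is at most $\e^{2L}\int_{t_{j-1}}^{t_j}\vv_s\,\d s$. Apply the hypothesis conditionally on $\scr F^0_{t_j}$, use Jensen's inequality, and sum over $j$.
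\end{proof}

\begin{proposition}\label{pro3}
There is $\lambda_3^*>0$ such that, in each of the cases {\rm(A)}, {\rm(B)} and {\rm(C)}, for every population and all $x,y,t$,
\begin{equation}\label{L1}
\E^0\|\Phi_t(x,Z^0)-\Phi_t(y,Z^0)\|_1\le C\e^{-\lambda t}\psi_\gamma(\|x-y\|_1).
\end{equation}
The constants do not depend on the population, and $\lambda_3^*,\lambda,\gamma$ are as described in Theorem $\ref{thm1}$.
\end{proposition}

\begin{proof}
Write $x_t=\Phi_t(x,Z^0)$ and $r=\|x-y\|_1$. For each $i$ let
\[
\widehat y^{\,i}_t=y^i+\int_0^tb(\widehat y^{\,i}_s,[x_s])\,\d s+z^i_t+Z^0_t .
\]
Fix $i$, and enlarge the population by a label $*$ of mass zero with path $z^*=z^i$. Extend $x$ to $*$ once by $x^i$ and once by $y^i$. Both extensions generate the flow of laws $[x_t]$, and the label $*$ follows $x^i_t$ and $\widehat y^{\,i}_t$ respectively. So \eqref{key} gives $\E^0|x^i_t-\widehat y^{\,i}_t|\le\alpha_t\psi_{\gamma'}(|x^i-y^i|)$. By Jensen's inequality,
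\[
\E^0\|x_t-\widehat y_t\|_1\le\alpha_t\psi_{\gamma'}(r).
\]
Next, $\widehat y$ solves \eqref{path} with initial value $y$ and forcing $f^i_s=b(\widehat y^{\,i}_s,[x_s])-b(\widehat y^{\,i}_s,[\widehat y_s])$. This forcing satisfies $\|f_s\|_\infty\le L\|x_s-\widehat y_s\|_1$. By \eqref{key} and Lemma \ref{tel} with $p=\infty$,
\begin{equation}\label{sum}
\E^0\|x_t-\Phi_t(y,Z^0)\|_1\le\alpha_t\psi_{\gamma'}(r)+\sum_{j=1}^{\lceil t\rceil}\alpha_{t-t_j}\,\psi_{\gamma'}\Big(L\e^{2L}\psi_{\gamma'}(r)\int_{t_{j-1}}^{t_j}\alpha_s\,\d s\Big).
\end{equation}

In cases (A) and (B), $\alpha_t=C_1\e^{-\lambda't}$. The right side of \eqref{sum} is then at most $C(1+t)\e^{-\gamma'\lambda't}\psi_{\gamma}(r)$ with $\gamma=(\gamma')^2$. So \eqref{L1} holds with $\lambda=\gamma'\lambda'/2$.

In case (C) we have $\gamma'=1$, and the right side of \eqref{sum} is at most $\big(C_2(1+t)\e^{-\lambda't}+\lambda_3\Theta_t\big)r$. Put $\lambda=\lambda'/2$. Choose first $T>0$ and then $0<\lambda_3^*\le1\wedge(\lambda_2/2)$ such that
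\[
C_2(1+T)\e^{-\lambda'T}\le\tfrac12\e^{-\lambda T},\qquad\lambda_3^*\Theta_T\le\tfrac12\e^{-\lambda T}.
\]
For $\lambda_3\le\lambda_3^*$ and every population, the expected $\|\cdot\|_1$-distance then contracts by the factor $\e^{-\lambda T}$ in time $T$. Iterate by conditioning at the times $T,2T,\dots$, and use \eqref{lip} on the last incomplete interval. This gives \eqref{L1} with $\gamma=1$.
\end{proof}

\subsection{Completion of the proof}

It remains to bound the sampling error. For this we need only the spread of $\mu_t$, which can be estimated for every path of the common noise.

\begin{lemma}\label{spread}
If $q\ge1$ and $\mu_0(|\cdot|^q)+\E|Z_1|^q<\infty$, there is a deterministic constant $C$ such that $\sup_{t\ge0}\E^1|X^1_t-X^2_t|^q\le C$.
\end{lemma}

\begin{proof}
Put $c=(\lambda_1+\lambda_2)\ell_0$. By $({\bf H}_3)$, $({\bf H}_2)$ and $\lambda_3\le\lambda_2/2$,
\begin{equation}\label{frozen}
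b(x+r\one,\mu)-b(x,\mu)\le(\kappa(r)+\lambda_3r)\one\le(c-\lambda_2r/2)\one,\qquad r\ge0 .
\end{equation}
Fix an integer $j\ge0$. For $t\in[j,j+1]$ let $\zeta_t$ be the increment of $Z^1-Z^2$ over $[j,t]$, and let $\eta_j=\sup_{[j,j+1]}|\zeta|$. Let $r_t$ solve
\[
\dot r_t=c-\lambda_2r_t/2+2L\eta_j,\qquad r_j=|X^1_j-X^2_j| ,
\]
and put $Y_t=X^2_t+(r_t+\eta_j)\one+\zeta_t$. Then $0\le Y_t-X^2_t-r_t\one\le2\eta_j\one$. So $({\bf H}_1)$ and \eqref{frozen} give $b(Y_t,\mu_t)\le b(X^2_t,\mu_t)+\dot r_t\one$.

Consequently $X^1-Y$ is absolutely continuous, with derivative at most $b(X^1_t,\mu_t)-b(Y_t,\mu_t)$. As in \eqref{quasi}, the $k$-th coordinate of this bound is at most $L|(X^1_t-Y_t)^+|$ when $X^1_{t,k}\ge Y_{t,k}$. Since $X^1_j\le Y_j$, Lemma \ref{last} and Gr\"onwall's inequality give $X^1_t\le Y_t$. Exchanging the two particles, we find
\[
|X^1_t-X^2_t|\le r_t+2\eta_j\le\e^{-\lambda_2(t-j)/2}|X^1_j-X^2_j|+c+2(L+1)\eta_j,\qquad t\in[j,j+1].
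\]
The $\eta_j$ are identically distributed and belong to $L^q(\P^1)$ by \cite[Theorem 25.18]{Sato}. Take $L^q(\P^1)$-norms and iterate in $j$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm1}$]
(i) Apply \eqref{L1} to the population $(\Omega^1,\P^1,Z)$, conditionally on $\scr F^0_0$, and use Jensen's inequality.

(ii) Let $(P_t)$ be the semigroup of $(\mu_t)$. For deterministic $\mu_0,\bar\mu_0$, take as population the product of an optimal coupling and the law of $Z$. Then \eqref{L1} gives $\E\W_1(\mu_t,\bar\mu_t)\le C\e^{-\lambda t}\psi_\gamma(\W_1(\mu_0,\bar\mu_0))$. Integrating against a coupling of two initial laws $\Pi_0,\bar\Pi_0$, we get
\begin{equation}\label{contr}
\mathcal W_1(\Pi_0P_t,\bar\Pi_0P_t)\le C\e^{-\lambda t}\psi_\gamma\big(\mathcal W_1(\Pi_0,\bar\Pi_0)\big).
\end{equation}
Take $\Pi_0=\delta_{\delta_0}$. By \eqref{apriori}, $\sup_{s\le1}\mathcal W_1(\Pi_0P_s,\Pi_0)<\infty$. So \eqref{contr} shows that $(\Pi_0P_t)$ is Cauchy as $t\to\infty$, in the complete space of laws on $\scr P_1(\R^d)$ with a finite first moment. By \eqref{contr} again, its limit $\Pi$ is invariant and satisfies the stated bound. In particular $\delta_\mu P_t\to\Pi$ for every $\mu\in\scr P_1(\R^d)$, so there is no other invariant probability measure.

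(iii) Fix a point of $\Omega^1$, and consider the population $\{1,\dots,n\}$ with $z^i=Z^i$. Let $\widetilde\mu^n_t=\frac1n\sum_j\delta_{X^j_t}$. The family $(X^{i,n})_{i\le n}$ solves \eqref{path} without forcing. The family $(X^i)_{i\le n}$ is an $(\scr F^0_t)$-adapted solution with the forcing
\[
f^i_s=b(X^i_s,\mu_s)-b(X^i_s,\widetilde\mu^n_s).
\]
Apply \eqref{L1} and Lemma \ref{tel} with $p=1$, and then integrate over $\Omega^1$. By Jensen's inequality and the exchangeability of the $X^i$,
\begin{equation}\label{poc}
\frac1n\sum_{i=1}^n\E|X^{i,n}_t-X^i_t|\le C\e^{-\lambda t}\psi_\gamma\Big(\frac1n\sum_{i=1}^n\E|X^{i,n}_0-X^i_0|\Big)+C\psi_\gamma\Big(\sup_{s\ge0}\E|f^1_s|\Big).
\end{equation}

By \cite[Theorem 1]{FG}, the empirical measure of $n$ independent samples from a law $\mu$ is at expected $\W_1$-distance at most $C_{d,q}\,\mu(|\cdot|^q)^{1/q}\epsilon_n$ from $\mu$. Under $\P^1$ the $X^i_s$ are independent with law $\mu_s$. After centring at the mean of $\mu_s$, Lemma \ref{spread} therefore gives
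\[
\sup_{s\ge0}\E\W_1(\widetilde\mu^n_s,\mu_s)\le C\epsilon_n .
\]
Now $|f^1_s|\le L\W_1(\widetilde\mu^n_s,\mu_s)$ and $\W_1(\widehat\mu^n_t,\widetilde\mu^n_t)\le\frac1n\sum_i|X^{i,n}_t-X^i_t|$. So \eqref{poc} yields the first assertion of (iii).

Finally let $b(x,\mu)=\int K(x,y)\,\mu(\d y)$. By $({\bf H}_1)$, $K(x,\cdot)$ is $L$-Lipschitz. We have $f^1_s=\frac1n\sum_j\xi_j$ with $\xi_j=b(X^1_s,\mu_s)-K(X^1_s,X^j_s)$, and $\E^1|\xi_j|^2\le C$ by Lemma \ref{spread}. Under $\P^1$ and given $X^1_s$, the $\xi_j$ with $j\ge2$ are independent and centred. Hence $\E|f^1_s|\le Cn^{-1/2}$, and \eqref{poc} completes the proof.
\end{proof}

\begin{remark}
(1) \emph{Networks.} Let $\lambda_3=0$ and assume $({\bf N}_1)$. Let $I$ be finite, and replace $[x_s]$ in the $i$-th equation of \eqref{path} by $\sum_jA_{ij}\delta_{x^j_s}$, where $A$ is any stochastic matrix. Lemma \ref{wp} for $p=\infty$ and Lemma \ref{comp} remain true, with $\|\cdot\|_\infty$ replacing $\|\cdot\|_1$ in their proofs. Propositions \ref{pro1} and \ref{pro2} use the equation only through these lemmas. So \eqref{key} holds with the same constants on every finite weighted graph and for every strength of the attraction.

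(2) \emph{Weak stable noise.} Let $d=1$, and let $Z^0$ be $\sigma_0\in(0,1]$ times a symmetric $\alpha$-stable process. In the proof of Proposition \ref{pro1} take $N=1$, $z_*=J_1^-=0$ and $B=[\ell_0+1,\ell_0+2]$, so that $\nu^0(B)=c\sigma_0^\alpha$. The choice $M=1\vee(h\nu^0(B))^{-1}$ gives $p_0\ge\e^{-h\nu^0(B)}/(2M)$. As $h$ and $h'$ do not depend on $\sigma_0$, case (C) holds with $\lambda\ge c'\sigma_0^\alpha$. The rate obtained in \cite[Example 3.4]{BLW} is exponentially small when both intensities are small.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

The map $\mu\mapsto\<v,m(\mu)\>$ is non-decreasing and $1$-Lipschitz for $\W_1$. Hence $b$ is Lipschitz and attractive. It satisfies $({\bf H}_2)$ because
\[
b(x+r\one,\delta_{r\one}*\mu)-b(x,\mu)\le\big((1+\theta)(r\wedge2)-r\big)\one .
\]
Put $m_t=\<v,m(\mu_t)\>$, $m^n_t=\<v,m(\widehat\mu^n_t)\>$ and $\zeta_t=\<v,Z^0_t\>-ct$. Let $F(s)=-s+(1+\theta)\chi(s)$, so that $F(s)=\theta s$ on $[-1,1]$. Averaging \eqref{MV} and \eqref{IPS} gives
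\begin{equation}\label{means}
\d m_t=F(m_t)\,\d t+\d\zeta_t,\qquad\d m^n_t=F(m^n_t)\,\d t+\d\zeta_t+\<v,v\>^{1/2}n^{-1/2}\,\d\beta_t,
\end{equation}
where $\beta$ is a standard Brownian motion independent of $Z^0$.

Let $t_n=(2\theta)^{-1}\log n$, with $n$ so large that $t_n\ge1$. Let $M_t=\<v,v\>^{1/2}\int_0^t\e^{-\theta s}\,\d\beta_s$, and consider the independent events
\[
A_t=\Big\{\sup_{s\le t}|m_s|<\tfrac12\Big\},\qquad D=\Big\{\sup_{s\ge0}|M_s|<\tfrac12,\ \inf_{s\ge1}M_s>\tfrac14\Big\}.
\]
The process $M$ is a deterministic time change of a Brownian motion on a bounded interval. So $\P(D)$ is a positive number independent of $n$.

On $A_{t_n}\cap D$ the process $m_s+n^{-1/2}\e^{\theta s}M_s$ stays in $[-1,1]$ for $s\le t_n$. It therefore solves the second equation in \eqref{means}, and equals $m^n_s$. On this event $\W_1(\widehat\mu^n_{t_n},\mu_{t_n})\ge m^n_{t_n}-m_{t_n}=M_{t_n}>1/4$. Thus
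\begin{equation}\label{lower}
p_n\ge\P(D)\,\P(A_{t_n}).
\end{equation}

(i) Here $m_t\equiv0$, so $p_n\ge\P(D)$ and Theorem \ref{thm1}(iii) fails. Moreover, the flows started from $\delta_{\pm(1+\theta)\one}$ satisfy $m_t\equiv\pm(1+\theta)$. They stay at distance at least $2(1+\theta)$, both pathwise and in law. So Theorem \ref{thm1}(i) and (ii) fail too.

(ii) The event $A_{t_n}$ occurs if $\zeta$ does not jump up to time $t_n$. Hence $\P(A_{t_n})\ge\e^{-at_n}=n^{-a/(2\theta)}$, and \eqref{lower} applies.

(iii) Let $P^\pm$ be the laws on $C([0,t])$ of the solutions of $\d m_s=\pm m_s\,\d s+\sigma_0\,\d B^0_s$ with $m_0=0$. Then $\P(A_t)=P^+(A_t)$. By Girsanov's theorem and It\^o's formula,
\[
\frac{\d P^+}{\d P^-}=\exp\Big(\frac2{\sigma_0^2}\int_0^tm_s\,\d m_s\Big)=\exp\Big(\frac{m_t^2}{\sigma_0^2}-t\Big)\ge\e^{-t}.
\]
Consider the process with drift $-m$, started in $[-\frac14,\frac14]$. The probability that it stays in $(-\frac12,\frac12)$ for one unit of time and ends in $[-\frac14,\frac14]$ tends to $1$ as $\sigma_0\to0$, uniformly in the starting point. For small $\sigma_0$ it is at least $\e^{-2\delta}$, and the Markov property gives $P^-(A_t)\ge\e^{-2\delta(t+1)}$. With $t_n=\frac12\log n$ we obtain $\P(A_{t_n})\ge\e^{-2\delta}n^{-1/2-\delta}$. Together with \eqref{lower}, this finishes the proof. \qed

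\begin{thebibliography}{99}

\bibitem{ABKO} Angeli, L., Barr\'e, J., Kolodziejczyk, M. and Ottobre, M.: Well-posedness and stationary solutions of McKean-Vlasov (S)PDEs, arXiv:2211.08004.

\bibitem{BLW} Bao, J., Liu, Y. and Wang, J.: Ergodicity of conditional McKean-Vlasov jump diffusions, arXiv preprint, September 2025.

\bibitem{BW} Bao, J. and Wang, J.: Long time behavior of one-dimensional McKean-Vlasov SDEs with common noise, {\it J. Math. Anal. Appl.}, {\bf 552} (2025), paper no. 129819.

\bibitem{BS} Butkovsky, O. and Scheutzow, M.: Couplings via comparison principle and exponential ergodicity of SPDEs in the hypoelliptic setting, {\it Comm. Math. Phys.}, {\bf 379} (2020), 1001--1034.

\bibitem{CE} Chemnitz, D. and Engel, M.: Positive Lyapunov exponent in the Hopf normal form with additive noise, {\it Comm. Math. Phys.}, {\bf 402} (2023), 1807--1843.

\bibitem{CS} Chueshov, I. and Scheutzow, M.: On the structure of attractors and invariant measures for a class of monotone random systems, {\it Dyn. Syst.}, {\bf 19} (2004), 127--144.

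\bibitem{CDFM} Coghi, M., Deuschel, J.-D., Friz, P.K. and Maurelli, M.: Pathwise McKean-Vlasov theory with additive noise, {\it Ann. Appl. Probab.}, {\bf 30} (2020), 2355--2392.

\bibitem{CF} Crauel, H. and Flandoli, F.: Additive noise destroys a pitchfork bifurcation, {\it J. Dynam. Differential Equations}, {\bf 10} (1998), 259--274.

\bibitem{Dawson} Dawson, D.A.: Critical dynamics and fluctuations for a mean-field model of cooperative behavior, {\it J. Stat. Phys.}, {\bf 31} (1983), 29--85.

\bibitem{DMT} Delarue, F., Maillet, R. and Tanr\'e, E.: Ergodicity of some stochastic Fokker-Planck equations with additive common noise, arXiv:2405.09950.

\bibitem{DGPS} Delgadino, M.G., Gvalani, R.S., Pavliotis, G.A. and Smith, S.A.: Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time propagation of chaos for weakly interacting diffusions, {\it Comm. Math. Phys.}, {\bf 401} (2023), 275--323.

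\bibitem{DF} Dubins, L.E. and Freedman, D.A.: Invariant probabilities for certain Markov processes, {\it Ann. Math. Statist.}, {\bf 37} (1966), 837--848.

\bibitem{DEGZ} Durmus, A., Eberle, A., Guillin, A. and Zimmer, R.: An elementary approach to uniform in time propagation of chaos, {\it Proc. Amer. Math. Soc.}, {\bf 148} (2020), 5387--5398.

\bibitem{FGS} Flandoli, F., Gess, B. and Scheutzow, M.: Synchronization by noise for order-preserving random dynamical systems, {\it Ann. Probab.}, {\bf 45} (2017), 1325--1350.

\bibitem{FG} Fournier, N. and Guillin, A.: On the rate of convergence in Wasserstein distance of the empirical measure, {\it Probab. Theory Related Fields}, {\bf 162} (2015), 707--738.

\bibitem{GGH} Gess, B., Gvalani, R.S. and Hu, S.: Weak synchronisation for McKean-Vlasov SDEs, arXiv:2609.09100.

\bibitem{GGM} Gess, B., Gvalani, R.S. and Martini, A.: Ergodicity for SPDEs driven by divergence-free transport noise, arXiv:2601.22056.

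\bibitem{HM} Hairer, M. and Mattingly, J.C.: Spectral gaps in Wasserstein distances and the 2D stochastic Navier-Stokes equations, {\it Ann. Probab.}, {\bf 36} (2008), 2050--2091.

\bibitem{LP} Last, G. and Penrose, M.: {\it Lectures on the Poisson Process}, Cambridge University Press, Cambridge, 2018.

\bibitem{Maillet} Maillet, R.: A note on the long-time behaviour of stochastic McKean-Vlasov equations with common noise, arXiv:2306.16130.

\bibitem{Malrieu} Malrieu, F.: Logarithmic Sobolev inequalities for some nonlinear PDE's, {\it Stochastic Process. Appl.}, {\bf 95} (2001), 109--132.

\bibitem{Sato} Sato, K.: {\it L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, Cambridge, 1999.

\bibitem{Sznitman} Sznitman, A.-S.: Topics in propagation of chaos, in: {\it \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math., vol. {\bf 1464}, Springer, Berlin, 1991, 165--251.

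\bibitem{Tanaka} Tanaka, H.: Limit theorems for certain diffusion processes with interaction, in: {\it Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, Amsterdam, 1984, 469--488.

\bibitem{Wang} Wang, F.-Y.: Gradient estimate for Ornstein-Uhlenbeck jump processes, {\it Stochastic Process. Appl.}, {\bf 121} (2011), 466--478.

\bibitem{ZS} Zhang, Y. and Song, M.: Uniform-in-time error estimates for McKean-Vlasov SDEs with common noise and stochastic algorithms, arXiv:2606.14170.

\end{thebibliography}
\end{document}
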